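\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\spc}{\mathrm{sp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathcal R}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\title{Symplectic variances of the divisor function over a fixed finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuperberg and Lal\'in expressed the variance of sums of the divisor function $d_k$ over quadratic residues, and over sectors of the unit circle, as symplectic matrix integrals in the limit $q\to\infty$. We evaluate both variances as the degrees grow, for every fixed odd $q$ that is large in terms of $k$, and we find the arithmetic factors. For quadratic residues it is enough to average the prime modulus $P$ over an arbitrary interval of length $|P|^{\varepsilon}$, with $\varepsilon$ of order $1/\log q$. For sectors the main step is a vanishing theorem for the cohomology of the space of super-even characters.
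\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to evaluate two variances of the divisor function in $\F_q[T]$ without letting $q$ tend to infinity. Both were introduced by Kuperberg and Lal\'in \cite{KL1}. The first concerns the quadratic residues modulo a prime, and the second concerns sectors in a function field model of the Gaussian integers. Throughout, $q$ is a power of an odd prime $p$.

Let $d_k(f)$ count the factorizations of a monic polynomial $f$ into $k$ monic factors. Write $\mathcal M_n$ and $\mathcal P_n$ for the monic and the monic irreducible polynomials of degree $n$. Keating, Rodgers, Roditty-Gershon and Rudnick \cite{KR3} showed that, as $q\to\infty$, the variances of $d_k$ in short intervals and in progressions are integrals over unitary groups. The problems of \cite{KL1} lead instead to
\[I_k(n;N):=\int_{\Sp(2N)}\big|[z^n]\det(1+zU)^k\big|^2\,dU,\]
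where $[z^n]$ extracts a coefficient. For $P\in\mathcal P_{2g+1}$ let
\[\mathcal S^S_{d_k,n}(P):=\sum_{\substack{f\in\mathcal M_n,\ P\nmid f\\ f\equiv\square\bmod P}}d_k(f).\]
Then \cite[Theorem 1.1]{KL1} states that, for fixed $g$ and $n\le 2gk$, as $q\to\infty$,
\begin{equation}\label{eq:KL}
\frac1{\#\mathcal P_{2g+1}}\sum_{P\in\mathcal P_{2g+1}}\Big|\mathcal S^S_{d_k,n}(P)-\frac12\sum_{f\in\mathcal M_n,\,P\nmid f}d_k(f)\Big|^2\sim\frac{q^n}4I_k(n;g).
\end{equation}

Put $D=2k^2+k-2$. The integral behaves like $\gamma_k(n/2N)(2N)^D$, where $\gamma_k$ is the function called $\gamma^S_{d_k,2}$ in \cite{KL2,KL3}. It is positive on $(0,k)$; see Proposition \ref{prop:rmt}. In \cite{KL2,KL3}, Kuperberg and Lal\'in conjectured a formula over $\Z$ in which $\gamma_k$ is multiplied by an Euler product. The counterpart of that conjecture in $\F_q[T]$ concerns fixed $q$ and $g\to\infty$, a regime about which \eqref{eq:KL} says nothing.

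That regime calls for the $2k$th moment of a family of $L$-functions. For prime conductors, the asymptotic formulas we know of stop at the second moment \cite{AK,BF,Mac}. For the larger family of all square-free conductors, every moment is known once $q$ is large enough, by Bergstr\"om, Diaconu, Petersen and Westerland \cite{BDPW} together with Miller, Patzt, Petersen and Randal-Williams \cite{MPPRW}.

Our first result gives the variance for fixed $q$, and does so with a far shorter average than the one in \eqref{eq:KL}. For $A\in\mathcal M_{2g+1}$ and $1\le h\le 2g+1$ let
\[\mathcal P(A;h):=\{P\in\mathcal P_{2g+1}:\deg(P-A)<h\}.\]
Products over $Q$ run over the monic irreducibles of $\F_q[T]$, and $|Q|=q^{\deg Q}$.

\begin{thm}\label{thm:primes}
For each $k\ge1$ there is $C=C(k)$ with the following property. Suppose that $q,g\ge C$ and $q^{h-5}\ge C^g$. Then $\mathcal P(A;h)$ is nonempty for every $A\in\mathcal M_{2g+1}$, and for $0\le n\le 2gk$,
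\begin{multline*}
\frac1{\#\mathcal P(A;h)}\sum_{P\in\mathcal P(A;h)}\Big|\mathcal S^S_{d_k,n}(P)-\frac12\sum_{f\in\mathcal M_n,\,P\nmid f}d_k(f)\Big|^2\\
=\frac{q^n}4\Big(a_k(q)I_k(n;g)+O_k\big(q^{-1/2}g^{D-1}\big)\Big),
\end{multline*}
where
\[a_k(q)=\prod_Q\Big(1-\frac1{|Q|}\Big)^{k(2k+1)}\frac{(1-|Q|^{-1/2})^{-2k}+(1+|Q|^{-1/2})^{-2k}}2.\]
\end{thm}

The case $h=2g+1$ is the average in \eqref{eq:KL}. Given $\varepsilon>0$, any $h\ge\varepsilon g$ is allowed once $q$ and $g$ are large in terms of $k$ and $\varepsilon$.

The second problem uses the model of Rudnick and Waxman \cite{RW}. Let $S^2=-T$. The direction of $f\in\F_q[S]$ with $f(0)\neq0$ is $U(f)=\sqrt{f(S)/f(-S)}\in1+S\F_q[[S]]$. The directions modulo $S^{2\kappa}$ form a group $\mathbb S^1_{2\kappa}$ of order $q^\kappa$, whose elements label the sectors. (The modulus $S^{2\kappa+1}$ gives the same sectors.) Let
\[\mathcal N^S_{d_k,2\kappa,n}(v):=\sum_{\substack{f\in\mathcal M_n,\ f(0)\ne0\\ U(f)\equiv v\bmod S^{2\kappa}}}d_k(f),\]
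and let $\langle\mathcal N^S_{d_k,2\kappa,n}\rangle$ be its mean over $v$. The limit of the variance as $q\to\infty$ is the subject of \cite[Theorem 1.2]{KL1}. Write $\xi(Q)\in\{0,\pm1\}$ for the quadratic character of $Q(0)\in\F_q$.

\begin{thm}\label{thm:sectors}
For each $k\ge1$ there is $C=C(k)$ such that, for $q,\kappa\ge C$ and $0\le n\le k(2\kappa-2)$,
\[\frac1{q^\kappa}\sum_{v\in\mathbb S^1_{2\kappa}}\big|\mathcal N^S_{d_k,2\kappa,n}(v)-\langle\mathcal N^S_{d_k,2\kappa,n}\rangle\big|^2=\frac{q^n}{q^\kappa}\Big(b_k(q)I_k(n;\kappa-1)+O_k\big(q^{-1/2}\kappa^{D-1}\big)\Big),\]
where
\[b_k(q)=\Big(1-\frac1q\Big)^{k(2k+1)}\prod_{\xi(Q)=1}\bigg(\Big(1-\frac1{|Q|}\Big)^{4k^2}\sum_{m\ge0}\frac{\binom{m+2k-1}{m}^2}{|Q|^m}\bigg)\prod_{\xi(Q)=-1}\Big(1-\frac1{|Q|^2}\Big)^{k(2k-1)}.\]
\end{thm}

For fixed $q$, both theorems are asymptotic formulas whenever $n/2g$, respectively $n/2\kappa$, stays in a compact subset of $(0,k)$. The constants $a_k(q)$ and $b_k(q)$ are the analogues of the Euler products predicted in \cite{KL3}. They are $1+O_k(1/q)$, so in this range the two formulas of \cite{KL1} hold as $q\to\infty$ however fast the degrees grow.

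We deduce both theorems from formulas for shifted moments, which also determine the lower order terms of the variances. For a symmetric function $G$ of $z=(z_1,\dots,z_r)$ put
\[\RR_N[G](z):=\sum_{\epsilon\in\{\pm1\}^r}\frac{G(z_1^{\epsilon_1},\dots,z_r^{\epsilon_r})\prod_iz_i^{N(1-\epsilon_i)}}{\prod_{i\le j}(1-z_i^{\epsilon_i}z_j^{\epsilon_j})}.\]
This is the shape predicted by the recipe of \cite{CFKRS}. The Frobenius classes $\Theta_P,\Theta_\Xi$ and the Euler products $\mathcal A,\mathcal B$ below are defined in Section \ref{sec:background}.

\begin{thm}\label{thm:moments}
For each $r\ge1$ there are $C,\delta>0$ such that the following holds for $q,N\ge C$ and $|z_1|=\dots=|z_r|=1$.
\begin{enumerate}
\item If $g=N$ and $C^gq^{1-h/3}\le1$, then $\mathcal P(A;h)$ is nonempty and
\[\frac1{\#\mathcal P(A;h)}\sum_{P\in\mathcal P(A;h)}\prod_{i=1}^r\det(1-z_i\Theta_P)=\RR_N[\mathcal A](z)+O_r\big(q^{-\delta N}+C^gq^{1-h/3}\big).\]
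\item If $\kappa=N+1$ and $\Xi$ runs over the primitive super-even characters modulo $S^{2\kappa}$, then
\[\frac1{q^\kappa-q^{\kappa-1}}\sum_\Xi\prod_{i=1}^r\det(1-z_i\Theta_\Xi)=\RR_N[\mathcal B](z)+O_r\big(q^{-\delta N}\big).\]
\end{enumerate}
\end{thm}

We follow Sawin \cite{S1} in expanding the moments into irreducible characters. He derived the recipe for a unitary family from a hypothesis on the vanishing of cohomology, and he singled out the super-even characters as a symplectic case to try. Theorem \ref{thm:vanishing} proves such a vanishing statement for them. Its proof uses a graded ring of invariants, in the spirit of \cite{EVW}, and a regularity argument of the kind used in \cite{GLP}. For the primes we start from \cite{MPPRW}, add a vanishing argument of the type found in \cite{ES,Ma}, and pass to short intervals by adapting the method of \cite{S2} to nonconstant coefficients.

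One expects the variance formulas for the full families to hold for every odd $q$, and we do not prove this. The condition $q\ge C(k)$, which does not involve the characteristic, is needed to overcome exponential bounds for Betti numbers.

Section \ref{sec:background} collects background material. Sections \ref{sec:primes} and \ref{sec:supereven} contain the equidistribution results for the two families. In Section \ref{sec:variances} we compute the moments and the variances and compare them with the matrix integral.

\section{Background on $L$-functions, representations and sheaves}\label{sec:background}

We fix $r\ge1$, and all partitions $\lambda,\mu$ have parts at most $r$. We write $\ell(\lambda)$ for the number of parts and $\lambda'$ for the conjugate partition. Implied constants depend only on $r$. So does $C>0$, which may change from line to line.

\subsection{The two families}
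For $P\in\mathcal P_{2g+1}$ let $\chi_P(f)=\big(\frac Pf\big)$. Then
\[\sum_{f\text{ monic}}\chi_P(f)u^{\deg f}=\det(1-uq^{1/2}\Theta_P),\]
where $\Theta_P\in\Sp(2g)$ is the unitarized Frobenius class of the curve $y^2=P(x)$.

Let $W_\kappa$ be the algebraic group of series $1+a_1S+\cdots$ modulo $S^{2\kappa}$, divided by the subgroup of even series. A polynomial with $f(0)\ne0$ defines the element $f/f(0)$, and $U$ identifies $W_\kappa(\F_q)$ with $\mathbb S^1_{2\kappa}$. The characters $\Xi$ of $W_\kappa(\F_q)$ are called super-even, and $\Xi$ is primitive if it does not factor through $W_{\kappa-1}(\F_q)$. For primitive $\Xi$ we have \cite{K4,RW}
\begin{equation}\label{eq:LXi}
\sum_{f\text{ monic},\,f(0)\ne0}\Xi(f)u^{\deg f}=(1-u)\det(1-uq^{1/2}\Theta_\Xi),\qquad\Theta_\Xi\in\Sp(2\kappa-2).
\end{equation}

\subsection{Symplectic representations}
Let $H$ be a symplectic space of dimension $2N$. For $\ell(\lambda)\le N$, let $V_\lambda(H)$ be the irreducible representation of $\Sp(H)$ of highest weight $\lambda$, and let $\spc_\lambda$ be its character. By the branching rule,
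\begin{equation}\label{eq:branch}
V_\mu(H)\subset V_\lambda(H\perp H')\quad\Longrightarrow\quad\mu\subset\lambda,\quad\ell(\mu)\ge\ell(\lambda)-\dim H'.
\end{equation}

Put $\Lambda(H)=\bigwedge(H\otimes\C^r)$. By skew Howe duality \cite[\S3.8]{Howe}, the group $\Sp_{2r}(\C)$ acts on $\Lambda(H)$, commuting with $\Sp(H)$ and respecting $\Lambda(H\perp H')=\Lambda(H)\otimes\Lambda(H')$. Moreover
\[\Lambda(H)=\bigoplus_{\ell(\lambda)\le N}V_\lambda(H)\otimes V_{\hat\lambda}(\C^{2r}),\qquad\hat\lambda=(N-\lambda'_r,\dots,N-\lambda'_1).\]
Let $s_{\lambda'}$ be the Schur polynomial, let $m_j=\lambda'_j+r-j$, and let $\Delta=\prod_{i<j}(z_i-z_j)\prod_{i\le j}(1-z_iz_j)$. Inverting $z_i$ multiplies $\Delta$ by $-z_i^{-2r}$, and so
\begin{equation}\label{eq:weyl}
\Delta\,\RR_N[s_{\lambda'}]=\det\big(z_i^{m_j}-z_i^{2N+2r-m_j}\big).
\end{equation}
By the Weyl character formula, $\RR_N[s_{\lambda'}]=(z_1\cdots z_r)^N\spc_{\hat\lambda}(z)$ when $\ell(\lambda)\le N$. For other $\lambda$ it is zero or $\pm(z_1\cdots z_r)^N$ times an irreducible character. In all cases
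\begin{equation}\label{eq:polybound}
\RR_N[s_{\lambda'}](z)\ll(1+N+|\lambda|)^{r^2}\qquad(|z_i|=1).
\end{equation}
Taking characters in the duality gives (see also \cite[Lemma 4]{BG})
\begin{equation}\label{eq:howe}
\prod_{i=1}^r\det(1-z_i\Theta)=\sum_{\ell(\lambda)\le N}(-1)^{|\lambda|}\spc_\lambda(\Theta)\RR_N[s_{\lambda'}](z),\qquad\Theta\in\Sp(2N).
\end{equation}
By \eqref{eq:weyl} it follows that
\begin{equation}\label{eq:coefficient}
(-1)^{|\lambda|}\spc_\lambda(\Theta)=[z_1^{m_1}\cdots z_r^{m_r}]\ \Delta\prod_i\det(1-z_i\Theta).
\end{equation}
Only terms of total degree at most $|\lambda|$ in $\prod_i\det(1-z_i\Theta)$ contribute here.

\subsection{The Euler products}
Define
\[\mathcal A(z)=\prod_{i\le j}(1-z_iz_j)\sum_{f_1\cdots f_r=\square}\ \prod_i(z_iq^{-1/2})^{\deg f_i},\]
where the $f_i$ are monic. Define $\mathcal B_0$ in the same way, with the sum over monic $f_i\in\F_q[S]$ whose product is even and prime to $S$. Put $\mathcal B=\mathcal B_0/\prod_i(1-z_iq^{-1/2})$.

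\begin{lem}\label{lem:euler}
Let $q\ge32$. The functions $\mathcal A$ and $\mathcal B_0$ are invariant under $z\mapsto-z$. They are holomorphic and $O(1)$ for $|z_i|\le q^{1/5}$, and they are $1+O(1/q)$ for $|z_i|\le2$. If $r=2k$, their values at $\mathbf 1=(1,\dots,1)$ are $a_k(q)$ and $b_k(q)$.
\end{lem}

\begin{proof}
Put $w_i=z_i^{\deg Q}|Q|^{-1/2}$. As formal series, $\prod_Q(1-w_iw_j)=1-z_iz_j$ and $\prod_Q(1-\xi(Q)w_iw_j)=1$. Hence
\begin{align*}
\mathcal A&=\prod_Q\bigg(\prod_{i\le j}(1-w_iw_j)\cdot\frac12\sum_\pm\prod_i(1\pm w_i)^{-1}\bigg),\\
\mathcal B_0&=\prod_Q\bigg(\prod_{i\le j}(1-w_iw_j)\prod_{i<j}(1-\xi(Q)w_iw_j)\cdot E_Q\bigg).
\end{align*}
Here $E_T=1$. If $\xi(Q)=1$, then $Q$ splits in $\F_q[S]$ and $E_Q=\sum_ms_{(m)}(w)^2$. If $\xi(Q)=-1$, then $Q$ is inert and $E_Q=\prod_i(1-w_i^2)^{-1}$. Every factor is even in $w$, and for $Q\ne T$ it is $1+O(\max|w_i|^4)$. All the claims follow.
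\end{proof}

\subsection{Sheaves}
We use $\overline{\mathbb Q}_2$-sheaves and identify $\overline{\mathbb Q}_2$ with $\C$. Cohomology is taken over $\overline\F_q$, and we omit Tate twists when only vanishing is at issue. Besides the trace formula and Deligne's theorems on weights and semisimplicity, we need three facts.
\begin{enumerate}
\item[(F1)] If $f$ is affine, then $Rf_!$ preserves ${}^pD^{\ge0}$ \cite[\S4.1]{BBD}. Hence restriction to the zero locus of $e$ functions maps ${}^pD^{\ge0}$ into ${}^pD^{\ge-e}$. Also, if $\mathcal C[c]\in{}^pD^{\ge0}$ and $j$ is the inclusion of a $b$-dimensional subvariety, then $\HH^n(j^!\mathcal C)=0$ for $n<c-b$.
\item[(F2)] If $\mathbb G_m$ acts on $\A^c$ with positive weights and $\mathcal C$ is equivariant, then $R\Gamma(\A^c,\mathcal C)$ is the stalk $\mathcal C_0$ (the contraction lemma; see \cite{Braden}).
\item[(F3)] For a subvariety of $\A^n$ defined by $m$ equations of degree at most $e$, the compactly supported Betti numbers have sum at most $3(e+2)^{n+m}$ \cite[Theorem 12]{K2}.
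\end{enumerate}

\section{Equidistribution for prime moduli in short intervals}\label{sec:primes}

In this section $d=2g+1\ge3$. We prove the following.

\begin{prop}\label{prop:primes}
For $\ell(\lambda)\le g$, $A\in\mathcal M_d$ and $1\le h\le d$,
\begin{align}
\sum_{P\in\mathcal P_d}\spc_\lambda(\Theta_P)&\ll C^gq^{d-(\ell(\lambda)-3)/44},\label{eq:complete}\\
\sum_{P\in\mathcal P(A;h)}\spc_\lambda(\Theta_P)&=q^{h-d}\sum_{P\in\mathcal P_d}\spc_\lambda(\Theta_P)+O\big(C^gq^{2h/3+1}\big).\label{eq:short}
\end{align}
\end{prop}

Let $\mathrm{Conf}_d\subset\A^d$ be the space of monic square-free polynomials $F$ of degree $d$. It carries the sheaf $V$ given by the first cohomology of $y^2=F(x)$, normalized to have weight $0$, and the permutation sheaf $\Pi$ on the roots of $F$. Put $\mathcal V_a=V_\lambda(V)\otimes\bigwedge^a\Pi$. For a permutation $\sigma$ of $d$ letters, the derivative of $-\det(1-u\sigma)$ at $u=1$ is $d$ if $\sigma$ is a $d$-cycle and $0$ otherwise. Therefore
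\begin{equation}\label{eq:sieve}
d\,\mathbf 1_{F\text{ prime}}\,\spc_\lambda(\Theta_F)=\sum_{a=1}^d(-1)^{a-1}a\operatorname{tr}(\mathrm{Frob}_F\mid\mathcal V_a).
\end{equation}

The description of the $2$-torsion of a hyperelliptic Jacobian gives $V\oplus1\equiv\Pi$ modulo $2$. So $V$ has pro-$2$ geometric monodromy on the space of ordered roots, and is tame there. That space is the complement in $\PP^d$ of the hyperplanes $x_i=x_j$ and $x_0=0$. Its wonderful model \cite{DP} is a normal crossings compactification over $\Z$.

\begin{lem}\label{lem:betti}
Let $Z$ be the intersection of $\mathrm{Conf}_d$ with an affine subspace of $\A^d$. Then $\sum_i\dim H^i_c(Z,\mathcal V_a)\le C^g$.
\end{lem}

\begin{proof}
The sheaf $\mathcal V_a$ is a summand of the self-dual sheaf $\mathcal W=\Lambda(V)\otimes\bigwedge\Pi$. Let $\sigma(Z)$ be the sum of the Betti numbers of $\mathcal W$ on $Z$. Modulo $2$, the sum of $2^r$ copies of $\mathcal W$ is $(\bigwedge\Pi)^{\otimes(r+1)}$. This is the permutation sheaf of the cover $Z'\to Z$ that chooses $r+1$ monic factorizations $F=A_iB_i$. Euler characteristics can be computed modulo $2$, so $2^r\chi(Z,\mathcal W)=\chi(Z')$.

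A monic $F$ is square-free exactly when $uF+vF'=1$ has a solution with $\deg u<d-1$ and $\deg v<d$, and this solution is unique. Hence $Z'$ is a disjoint union of $(d+1)^{r+1}$ varieties, each defined by $O(d)$ equations of degree at most $2$ in $O(d)$ variables. By (F3), $|\chi(Z,\mathcal W)|\le C^g$.

For a generic hyperplane section $Z_1$, the map $H^i(Z,\mathcal W)\to H^i(Z_1,\mathcal W)$ is injective when $i<\dim Z$ \cite[Corollary 3.4.1]{K1}. As $Z$ is affine, this gives $\sigma(Z)\le|\chi(Z,\mathcal W)|+2\sigma(Z_1)$. We conclude by induction on $\dim Z$.
\end{proof}

\begin{lem}\label{lem:braid}
If $H^i(\mathrm{Conf}_d,\mathcal V_a)\ne0$, then $\ell(\lambda)\le22i+3$.
\end{lem}

\begin{proof}
By tameness, the cohomology of the ordered space is the same in characteristic $p$ as over $\C$, compatibly with the action of the symmetric group. So we work over $\C$, and by duality we use homology. By Shapiro's lemma, $V_\lambda\otimes\mathrm{sgn}$ has nonzero $H_i$ on the space of $a$ red and $d-a$ blue points in the plane, where $\mathrm{sgn}$ is the sign character on the red points. Let $B_n$ be the braid group. We use three facts.

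(i) \emph{If a local system $M$ has nonzero $H_i$ on the space of $n$ points in a punctured plane, then $H_{i-j}(B_{n-j},M)\ne0$ for some $j\ge0$, where $B_{n-j}$ is the braid group of a disc.} To see this, join the punctures to infinity by disjoint rays, and stratify by the number $j$ of points on the rays. Each component of a stratum has codimension $j$ and trivial normal bundle, and it is the product of $\mathbb R^j$ with the space of $n-j$ points in a disc. The Thom isomorphism gives the claim.

(ii) \emph{If the standard generators $\sigma_s$ of $B_n$ have no eigenvalue $1$ on $M$, then $H_i(B_n,M)=0$ for $i<(n-1)/3$} (compare \cite{ES,Ma}). The complex of \cite{DS} has a copy of $M$ in degree $|J|$ for each $J\subset\{1,\dots,n-1\}$. Its differential removes one element $s$, and this component is $\pm(1-\sigma_s)$ if $s\pm1\notin J$. Let $J_0=\{1,4,7,\dots\}\subset\{1,\dots,n-1\}$ and filter by $|J\setminus J_0|$. The graded complex is a direct sum over the sets $J'=J\setminus J_0$. If $|J'|<|J_0|$, some $s\in J_0$ has no neighbor in $J'$, and the summand is the cone of an isomorphism. The other summands lie in degrees at least $|J_0|\ge(n-1)/3$.

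(iii) \emph{If $n$ is odd and $\ell(\mu)\ge2$, then $H_i(B_n,V_\mu)=0$ for $i<\ell(\mu)/17$.} Indeed, by \cite[Theorem 1.4]{MPPRW} the homology of $B_n$ relative to $B_{n-1}$, with these coefficients, vanishes for $i<(n-\ell(\mu))/17$. The coefficient system is zero for $n<2\ell(\mu)$, so the claim follows by induction on $n$.

First fiber over the positions of the blue points. Half twists are unipotent on $V_\lambda$, so red half twists have only the eigenvalue $-1$ on $V_\lambda\otimes\mathrm{sgn}$. By the Serre spectral sequence, (i) and (ii), we get $a\le3i+1$.

Next fiber over the red points. By (i), $H_{i'}(B_n,V_\lambda)\ne0$ with $n=d-a-j$ and $i'\le i-j$ for some $j$. If $n\ge2$ is even, pass to the subgroup of finite index that marks one point, and apply (i) again. This replaces $(n,i')$ by $(n-1-j',i'-j')$ for some $j'\ge0$. Repeating, we reach an $n\ge d-a-2i-1$ that is odd or zero. Then \eqref{eq:branch} and (iii) give $\ell(\lambda)\le(d-n)+17i+1\le22i+3$.
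\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:primes}]
The bound \eqref{eq:complete} follows from \eqref{eq:sieve}, the two lemmas, Poincar\'e duality and Deligne's theorem.

For \eqref{eq:short}, we may assume that $m=d-h\ge1$. Let $\pi:\mathrm{Conf}_d\to\A^m$ record the first $m$ elementary symmetric functions $e_j$ of the roots. We claim that $R^i\pi_!\mathcal V_a$ is lisse for $i>h+h/p+2$. These sheaves are equivariant for scaling the roots by $t^2$, so by (F2) they are then geometrically constant. Their contribution to the sum over an interval is thus the same for all intervals. By Lemma \ref{lem:betti} and $p\ge3$, the other degrees contribute $O(C^gq^{2h/3+1})$. Averaging over the intervals gives \eqref{eq:short}.

It suffices to prove the claim on the ordered space. As in \cite{S2}, consider the proper family
\[\overline Z=\{e_j(x_1,\dots,x_d)=c_jx_0^j\ \ (1\le j\le m)\}\subset\PP^d\times\A^m\]
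over $\A^m$, and extend $\mathcal V_a$ by zero. The fibers have dimension $h$. Call a point good if at least $m$ distinct values $y$ occur among $x_1,\dots,x_d$ with multiplicity $m_y$ prime to $p$. Put $f=\prod_{i\ge1}(1-x_iu)$. For those values, the series $\partial_y\log f=-m_yu/(1-yu)$ span an $m$-dimensional space modulo $u^{m+1}$. So at a good point the fiber is smooth and transversal to every flat of the arrangement. Each boundary stratum of the wonderful model maps submersively to a flat. Hence, above the good points, the preimage of $\overline Z$ is smooth over $\A^m$ with relative normal crossings boundary. By tameness \cite[XIII, 2.1.11]{SGA7} and proper base change, our sheaf has no vanishing cycles at good points.

The bad locus is closed, and we bound it as in \cite[Lemma 2.3]{S2}. At a bad point with $x_0=0$, the function $f'/f$ has numerator of degree less than $m$ and vanishes to order $m$ at $u=0$. So $f$ is a polynomial in $u^p$, with at most $h/p+1$ free coefficients. The bad locus of a fiber therefore meets $x_0=0$ in dimension at most $h/p$, and has dimension at most $h/p+1$.

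Along any trait in $\A^m$, the vanishing cycles shifted by $h$ lie in ${}^pD^{\le0}$ \cite[\S4.4]{BBD} and are supported on this locus. Their cohomology vanishes in degrees above $h+h/p+1$. So all specialization maps are bijective in degrees above $h+h/p+2$, which proves the claim.
\end{proof}

\section{Equidistribution for super-even characters}\label{sec:supereven}

\subsection{The space of characters}
\'Etale sheaves do not distinguish a variety from its perfection, and we pass freely between the two. Let $Y$ be the Serre dual of $W_\kappa$ \cite[Appendix A]{Boy}. Its $\F_{q^e}$-points are the characters of $W_\kappa(\F_{q^e})$, and $W_\kappa\times Y$ carries a universal bimultiplicative sheaf of rank one. Families of automorphisms of $W_\kappa$ act on $Y$. Let $\LL$ be the pullback of the universal sheaf to $\A^1\times Y$ under $x\mapsto1-xS$, and in this section put $V=R^1\pr_!\LL$.

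We recall the description in \cite{K4}. The group $Y$ is a product of truncated Witt groups, one for each odd integer below $2\kappa$ that is prime to $p$. It is an affine space of dimension $\kappa$, on which scaling $x$ acts with positive weights. For $\Xi\ne0$ the sheaf $\LL_\Xi$ is wild at $\infty$. Its only cohomology is $H^1_c=H^1$, whose dimension is one less than the Swan conductor. The cup product, composed with $x\mapsto-x$, is a symplectic form on every stalk of $V$. In particular, specialization maps are isometric embeddings. The primitive locus $Y^\circ$ is the open set where the Swan conductor is $2\kappa-1$. There $V$ is lisse and pure, with Frobenius classes $q^{1/2}\Theta_\Xi$. Where $V$ is lisse we write $V_\lambda$ for $V_\lambda(V)$.

\begin{thm}\label{thm:vanishing}
If $H^i(Y^\circ,V_\lambda)\ne0$, then $\ell(\lambda)\le C(i+1)$, where $C$ depends only on $r$.
\end{thm}

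We will reduce this to the characters of order $p$. Let $2g_1+1<2g_2+1<\cdots$ be the odd positive integers prime to $p$, so that $g_1=0$ and $g_{b+1}-g_b\in\{1,2\}$. Let
\[X_c=\Big\{\phi=\sum_{b\le c}t_bx^{2g_b+1}\Big\}\cong\A^c,\qquad U_c=X_c\setminus X_{c-1},\qquad U_0=X_0=\{0\}.\]
The $p$-torsion of $Y$ is a coordinate subspace. It is $X_c$ with $c$ maximal such that $g_c<\kappa$, and on it $\LL$ is the Artin--Schreier sheaf $\LL_\psi(\phi)$. Every $X_c$ lies in $Y$ once $\kappa$ is large. On $U_b$ with $b\ge1$, the sheaf $V$ is lisse and pure of rank $2g_b$. We write $j_b$ for the inclusion of $U_b$.

By (F1) we have the following, for any sheaf $\mathcal G$ on $X_c$ that is lisse on each stratum:
\begin{equation}\label{eq:artin}
\HH^n(j_b^!\mathcal G)\ne0\quad\Longrightarrow\quad\mathcal G|_{U_{b'}}\ne0\text{ for some }b\le b'\le b+n.
\end{equation}

\subsection{The structure along a stratum}
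A Kummer sheaf $\chi$ on $U_b$ is the pullback by $t_b$ of a tame rank one sheaf of finite order on $\mathbb G_m$. The sheaves $V_\mu\otimes\chi$ are semisimple, by purity. We say that a sheaf on $U_b$ has \emph{type $m$} if it is lisse and each composition factor is a summand of some $V_\mu\otimes\chi$ with $\ell(\mu)\ge m+2g_b$. A complex has type $m$ if its cohomology sheaves have type $m$ on every $U_b$ with $b\ge1$ on which it is defined.

\begin{lem}\label{lem:type}
\begin{enumerate}
\item Let $j:O\to Y$ be the inclusion of $U_c$ or of $Y^\circ$, and let $\chi$ be a Kummer sheaf, trivial in the second case. Then $Rj_*(V_\lambda\otimes\chi)$ has type $\ell(\lambda)-\operatorname{rank}(V|_O)$.
\item If a complex $\mathcal C$ on $X_c$ has type $m$, then so does $j_b^!\mathcal C$ for $b\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Y^h$ be the henselization along $U_b$ of the affine open set $\{t_b\ne0\}$ of $Y$. The sheaf $V|_{U_b}$ extends to a lisse sheaf $V^\flat$ on $Y^h$. By \cite{Gabber}, the identity of $V|_{U_b}$ extends to a map $V^\flat\to V$. This map is isometric, so $V=V^\flat\perp V'$ with $V'|_{U_b}=0$. By \eqref{eq:branch} and the projection formula, it suffices to show that the cohomology sheaves of $Rj_*(V'^{\otimes n}\otimes\chi)|_{U_b}$ are sums of Kummer sheaves, for every $n\ge0$.

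Extend $\LL$ by zero to $\PP^1\times Y$. We first show that
\begin{equation}\label{eq:local}
Rj_*(V'^{\otimes n}\otimes\chi)|_{U_b}\cong\mathcal K[n]|_{U_b},\qquad\mathcal K:=Rj_*(\LL^{\boxtimes n}\otimes\chi)|_{\{\infty\}^n\times Y}.
\end{equation}
Let $\mathcal C$ be a complex on the part of $(\PP^1)^e\times Y^h$ above $O$, and let $\pr$ forget one further factor $\PP^1$. The map
\[\LL\otimes\pr^*Rj_*\mathcal C\longrightarrow Rj_*(\LL\otimes\pr^*\mathcal C)\]
is an isomorphism over $\A^1$ by smooth base change, and its source vanishes at $\infty$. Applying $R\pr_*[1]$ gives the natural map $V\otimes Rj_*\mathcal C\to Rj_*(V\otimes\mathcal C)$. The latter is an isomorphism on the summand $V^\flat$, so its cone above $U_b$ is $Rj_*(V'\otimes\mathcal C)$. Comparing cones, we may replace one factor $V'$ by a factor $\LL[1]$ in a new variable, which is then set equal to $\infty$. Doing this $n$ times gives \eqref{eq:local}.

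The complex $\mathcal K$ depends only on an \'etale neighborhood of $x=\infty$, so we may change the local coordinate $s=1/x$. Put $B=2g_b+1$, and let $\widetilde U\to U_b$ be the cover that extracts a $B$th root of $t_b$. Over $\widetilde U$, let $\alpha(s)$ be the odd series $\phi(1/s)^{-1/B}$, truncated modulo $s^{2\kappa+2}$. The substitution $S\mapsto\alpha(S)$ is an automorphism $\alpha^*$ of $W_\kappa$. Put $\alpha\Xi=\Xi\circ(\alpha^*)^{-1}$. We have
\[\alpha^*\Big(1-\frac S{\alpha(s)}\Big)=\Big(1-\frac Ss\Big)\cdot\frac{s\,(\alpha(s)-\alpha(S))}{\alpha(s)\,(s-S)}.\]
The last factor is regular at $s=0$, and its value there is even in $S$, hence trivial in $W_\kappa$. Thus, near $s=0$ on $\PP^1\times Y\times\widetilde U$,
\[\LL(\alpha(s),\Xi)\cong\LL(s,\alpha\Xi)\otimes\mathcal T,\]
where $\mathcal T$ is lisse of rank one and trivial along $s=0$.

It follows that $\Xi\mapsto\alpha\Xi$ preserves the Swan conductor. It also preserves the $p$-torsion, and hence $O$. It takes $x^B$ to $\phi$, and it multiplies the leading coefficient on $U_c$ by a power of $t_b^{1/B}$. The map $s\mapsto\alpha(s)$ is \'etale at $0$. By smooth base change, the pullbacks of $\mathcal K$ to $Y\times\widetilde U$ under $\alpha\Xi$ and under $\Xi$ therefore differ by a Kummer sheaf in $t_b^{1/B}$. Now set $\Xi=x^B$. We find that each cohomology sheaf of $\mathcal K|_{U_b}$ becomes a sum of Kummer sheaves on $\widetilde U$. It is a summand of the direct image of that sum, and so it is a sum of Kummer sheaves on $U_b$.

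(2) The cone of $j_b^!\mathcal C\to j_b^*\mathcal C$ is an iterated extension of the complexes $j_b^*Rj_{b'*}j_{b'}^!\mathcal C$ with $b'>b$. So (2) follows from (1) by descending induction on $b$.
\end{proof}

\subsection{Local monodromy}
Let $1\le b<c$ and $B=2g_b+1$. Let $\Gamma$ be the fundamental group of the preimage of $U_c$ in the strict henselization of $X_c$ at the point $x^B$. It acts on $V=V^\flat\perp V'$, trivially on the first summand. We have $\dim V'=2a$ with $a=g_c-g_b$.

\begin{lem}\label{lem:monodromy}
If $c\ge b+20$, the image of $\Gamma$ is Zariski dense in $\Sp(V')$.
\end{lem}

\begin{proof}
Let $I$ be an inertia group along $X_{c-1}$. By purity of the branch locus, its conjugates generate $\Gamma$ topologically. The decomposition group preserves a splitting $V'=V'_1\perp V'_2$, where $V'_1$ is the analogue of $V'$ for $c-1$ and is fixed by $I$. Here $\dim V'_2\in\{2,4\}$.

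The group $I$ is irreducible on $V'_2$. Indeed, put $B_1=2g_{c-1}+1$ and $B_2=2g_c+1$, and let $\phi$ be a geometric generic point of $U_{c-1}$. On the line $\phi+tx^{B_2}$, the sheaf $V$ is the Fourier transform of the direct image of $\LL_\psi(\phi)$ under $x\mapsto x^{B_2}$. That direct image has all slopes $B_1/B_2$ at $\infty$. By \cite[\S2.4]{Laumon}, all slopes of $V'_2$ at $t=0$ equal $B_1/(B_2-B_1)$. As $B_1$ is odd, this fraction has exact denominator $\dim V'_2$, which forces irreducibility.

It follows by induction on $c$ that $\Gamma$ is irreducible on $V'$ for all $c>b$. For if $c>b+1$, then $V'_1$ and $V'_2$ are irreducible and nonisomorphic for the decomposition group. A proper nonzero invariant subspace would be one of them, and then both would be invariant. But then $\Gamma$ would act trivially on $V'_1$, because $I$ does, and this contradicts its irreducibility.

Next we find a large subgroup. Work over $K=\overline\F_q(s_1,\dots,s_{a-1})((\varpi))$. Put $s_a=1$, $\epsilon=\varpi^a$ and $\sigma=\varpi^B$, and let
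\[\Phi(x)=x^B\sum_{i=1}^as_i\sigma^{a-i}(1-\epsilon^2x^2)^i.\]
This polynomial is odd, has degree $2g_c+1$, and reduces to $x^B$. Over the perfection of $K$ we may replace each term $\beta x^{pj}$ by $\beta^{1/p}x^j$ without changing the sheaf. We thus get a homomorphism from the Galois group of $K$ to $\Gamma$. The substitution $\epsilon x=1-\sigma y/2$ turns $\Phi$ into an integral polynomial in $y$ with reduction $\sum_is_iy^i$. By specialization, $V_\Phi$ contains
\[E=H^1_c\Big(\A^1,\LL_\psi\Big(\sum_is_iy^i\Big)\Big).\]
The map is injective because it respects the cup product with the dual sheaf.

If $p\nmid a$, then $\sum_i s_iy^i$ is the generic polynomial of degree $a$, up to scaling $y$. If $p\mid a$, it is equivalent to the generic polynomial of degree $a-1$. For polynomials of degree $m\ge7$ prime to $p$, the geometric monodromy group contains $\mathrm{SL}_{m-1}$ \cite[Theorem 3.8.2]{K3}. So $E\subset V'$ and $\dim E\ge a-2\ge18$. The Zariski closure $G\subset\Sp(V')$ of $\Gamma$ therefore contains a copy of $\mathrm{SL}(E)$, under which $V'\supset E\oplus E^*$.

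By Clifford's theorem, $V'$ is either irreducible under $G^0$ or the sum of two irreducible pieces of dimension $a$. In the second case one piece contains $E$ and the other $E^*$, so they are not isomorphic. Then $\Gamma$ permutes them nontrivially, and some element of $I$ exchanges them. This is impossible, because $I$ fixes a subspace of codimension at most $4$.

So $G^0$ is irreducible and has a simple factor of rank at least $a-3$. Such a factor has no nontrivial irreducible representation of dimension at most $2a$, apart from the standard representation of a classical group and its dual. Self-duality excludes type $A$. The dimension then leaves no room for another factor, and the invariant form is alternating. Hence $G^0=\Sp(V')$.
\end{proof}

Consider the underived direct image $\JJ=j_{c*}(V_\lambda\otimes\chi)$ on $X_c$. It is lisse on each stratum by Lemma \ref{lem:type}. Subgroups of finite index in $\Gamma$ are still dense, and a nontrivial $\chi$ is nontrivial on $I$. So, for $b\ge1$ and $c\ge b+20$,
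\begin{equation}\label{eq:stalk}
\JJ_{x^B}=V_\lambda^{\Sp(V')}\ \text{ if $\chi$ is trivial},\qquad\JJ_{x^B}=0\ \text{ otherwise}.
\end{equation}

\subsection{A depth estimate}
We now show that $\JJ$ has no local cohomology of small degree along strata of large codimension. We begin with some commutative algebra. Let $R$ be a commutative graded algebra with $R_0=\C$, generated by the finite-dimensional space $R_1$. All modules are graded and finitely generated, and $\deg M$ is the top degree of $M$.

\begin{lem}\label{lem:algebra}
Let $(K_n)_{n\ge0}$ be a homological $\delta$-functor from $R$-modules to $R$-modules. Assume that it commutes with shifts of the grading and with multiplication by homogeneous elements. Suppose that $\deg K_n(\C)\le2n$, and that $K_n(R/\mathfrak p)$ has finite length for every homogeneous prime $\mathfrak p$ with $\dim R/\mathfrak p=1$. Then $\deg K_n(M)\le2n+c(M)$, where $c(M)$ depends only on $R$ and $M$.
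\end{lem}

\begin{proof}
We first show that $K_n(M)$ has finite length, by induction on $\dim M$. Using a prime filtration, we may assume that $M=R/\mathfrak p$ has dimension at least $2$. Suppose that the support of $K_n(M)$ contains a closed point of $\operatorname{Proj}R$. Choose $l\in R_1\setminus\mathfrak p$ vanishing at that point. Then $K_n(M)/lK_n(M)$ does not have finite length, by Nakayama's lemma. But it embeds in $K_n(M/lM)$, a contradiction.

We prove the bound by the same induction. Let $M=R/\mathfrak p$ have positive dimension, and fix $l\in R_1\setminus\mathfrak p$. Suppose that $K_n(M)\ne0$, and let $t$ be its top degree. The exact sequence
\[K_{n+1}(M/lM)_{t+1}\longrightarrow K_n(M)_t\xrightarrow{\ l\ }K_n(M)_{t+1}=0\]
gives $t\le2n+1+c(M/lM)$.
\end{proof}

\begin{lem}\label{lem:depth}
There is $c_1=c_1(r)$ with the following property. If $1\le b<c$ and $\HH^n(j_b^!\JJ)\ne0$, then $n\ge2$ and $g_c-g_b\le2n+c_1$.
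\end{lem}

\begin{proof}
Since $j_b^!Rj_{c*}=0$, we have $j_b^!\JJ=j_b^!\tau_{\ge1}Rj_{c*}(V_\lambda\otimes\chi)[-1]$. This gives $n\ge2$. If $\chi$ is nontrivial, the second claim follows from \eqref{eq:artin} and \eqref{eq:stalk}. Otherwise $\JJ$ is a summand of $j_{c*}\Lambda(V)$, and we treat that sheaf.

For a symplectic space $H$ of dimension $2a$, put $R_a^*=\Lambda(H)^{\Sp(H)}$. This space does not depend on $H$, up to a canonical isomorphism. It lies in even degrees, and it is the irreducible $\Sp_{2r}(\C)$-module of highest weight $(a,\dots,a)$. The inclusions $R^*_{a+a'}\subset R^*_a\otimes R^*_{a'}$ make $R=\bigoplus_aR_a$ a commutative algebra under the Cartan product. So $R$ is the homogeneous coordinate ring of the Lagrangian Grassmannian. It is generated by $R_1$, and $\Sp_{2r}(\C)$ is transitive on the closed points of $\operatorname{Proj}R$.

To an $R$-module $M$ and an integer $e$ we attach a sheaf $\EE_e(M)$ on $\bigcup_{c'\ge1}U_{c'}$, supported on finitely many strata. Its restriction to $U_{c'}$ is $\Lambda(V)\otimes M^*_{e-g_{c'}}$. Near a smaller stratum we have $V=V^\flat\perp V'$, say with $\dim V'=2a$. The specialization map is defined to be
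\[\Lambda(V^\flat)\otimes M^*_{t+a}\longrightarrow\Lambda(V^\flat)\otimes R_a^*\otimes M_t^*\subset\Lambda(V)\otimes M_t^*,\qquad t=e-g_{c'},\]
where the arrow is dual to multiplication. Its image is invariant under local monodromy, and these maps are transitive by associativity. So they define a sheaf. The functor $\EE_e$ is contravariant and exact, and $\EE_e(M(-1))=\EE_{e-1}(M)$.

Fix a geometric point $\phi$ of $U_b$, and let
\[K_n(M)_e=\big(\HH^n(j_b^!\EE_{e+g_b}(M))_\phi\big)^*.\]
This is a homological $\delta$-functor, and $R$ acts on $K_n(M)$ by functoriality. Filter $\EE_{e+g_b}(M)$ by the strata. By \eqref{eq:artin}, only the $U_{c'}$ with $b\le c'\le b+n$ contribute to $K_n(M)$. Each contributes a subquotient of a finite sum of copies of $M(g_b-g_{c'})$. Thus $K_n(M)$ is finitely generated, and $\deg K_n(\C)\le2n$.

Now let $M=R/\mathfrak p$ have dimension one. Then $M_a^*$ is spanned by $v^{\otimes a}$ for some $v\in R_1^*$. Applying one element of $\Sp_{2r}(\C)$ on all the strata, we may assume that $v=1\in\bigwedge^0$. Then $\EE_e(M)$ is simply the sheaf $\Lambda(V)$ on $X_{c'}\setminus\{0\}$, where $c'$ is maximal with $g_{c'}\le e$. Away from $0$, the K\"unneth formula gives
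\[V^{\otimes m}[c']=R\pr_!\big(\LL^{\boxtimes m}[m+c']\big),\]
and this lies in ${}^pD^{\ge0}$ by (F1). The same therefore holds for $\Lambda(V)[c']$. So $\HH^n(j_b^!\EE_e(M))=0$ once $c'>b+n$, and $K_n(M)$ has finite length.

Lemma \ref{lem:algebra} now shows that $\HH^n(j_b^!\EE_{g_c}(R))=0$ unless $g_c-g_b\le2n+c(R)$. Finally, $\EE_{g_c}(R)$ is a subsheaf of $j_{c*}\Lambda(V)$ on $X_c\setminus\{0\}$. The quotient is lisse on each stratum, and by \eqref{eq:stalk} it vanishes on $U_{b'}$ for $b'\le c-20$. We conclude by applying \eqref{eq:artin} to the quotient.
\end{proof}

\subsection{The vanishing theorem and its consequence}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
We may assume $c_1\ge0$. Put $C_1=8+2c_1$. We first show, by induction on $i$, that for all $c\ge1$, $\lambda$ and $\chi$,
\begin{equation}\label{eq:AS}
H^i(U_c,V_\lambda\otimes\chi)\ne0\quad\Longrightarrow\quad\ell(\lambda)\le C_1i+42.
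\end{equation}
Suppose first that $\JJ$ is nonzero on $X_{b'}$ for some $b'\le i+1$. Its specialization maps are injective, so it is nonzero on $U_{b'}$ for some $1\le b'\le i+1$. If $c<b'+20$, then $\ell(\lambda)\le g_c\le2i+42$. Otherwise \eqref{eq:stalk} and \eqref{eq:branch} give $\ell(\lambda)\le2g_{b'}\le4i$. In both cases we are done.

We may therefore assume that $\JJ$ vanishes on these subspaces. Then $R\Gamma(X_c,\JJ)=0$ by (F2), and so $H^i(U_c,V_\lambda\otimes\chi)=H^{i+1}_{X_{c-1}}(X_c,\JJ)$. Filtering by the strata, we find $b<c$ and $n\le i+1$ such that
\[H^{i+1-n}\big(U_b,\HH^n(j_b^!\JJ)\big)\ne0.\]
By \eqref{eq:artin} we have $b\ge1$. By Lemma \ref{lem:depth} we have $n\ge2$; in particular this case does not occur for $i=0$. By Lemmas \ref{lem:type} and \ref{lem:depth}, $H^{i+1-n}(U_b,V_\mu\otimes\chi')\ne0$ for some $\chi'$ and some $\mu$ with
\[\ell(\mu)\ge\ell(\lambda)-2(g_c-g_b)\ge\ell(\lambda)-4n-2c_1.\]
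The inductive hypothesis gives $\ell(\lambda)\le C_1(i+1-n)+42+4n+2c_1\le C_1i+42$. This proves \eqref{eq:AS}.

Now let $X_c$ be the $p$-torsion of $Y$, so that $\kappa-1\le g_c+1$. Let $j$ be the inclusion of $Y^\circ$, and let $\mathcal C=(Rj_*V_\lambda)|_{X_c}$. Applying (F2) on $Y$ and on $X_c$ gives $H^i(Y^\circ,V_\lambda)=H^i(X_c,\mathcal C)$. Since $X_c$ is cut out by $\kappa-c$ functions, (F1) gives $\mathcal C[c]\in{}^pD^{\ge0}$. If our group is nonzero, we therefore have $H^{i-n}(U_b,\HH^n(j_b^!\mathcal C))\ne0$ for some $b$ and some $n\ge c-b$.

If $b=0$, then $\ell(\lambda)\le\kappa-1\le2c\le2i$. Otherwise Lemma \ref{lem:type} gives $H^{i-n}(U_b,V_\mu\otimes\chi)\ne0$ with $\ell(\mu)\ge\ell(\lambda)-4n-2$. By \eqref{eq:AS}, $\ell(\lambda)\le C_1i+44$.
\end{proof}

\begin{prop}\label{prop:supereven}
For $\ell(\lambda)\le\kappa-1$ we have
\[\sum_{\Xi\ \mathrm{primitive}}\spc_\lambda(\Theta_\Xi)\ll C^\kappa q^{\kappa+1-\ell(\lambda)/C}.\]
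\end{prop}

\begin{proof}
Let $T_e$ be the same sum over $\F_{q^e}$. By the trace formula, Theorem \ref{thm:vanishing} and Deligne's theorem, $T_e=\sum_\beta n_\beta\beta^e$. Here the $n_\beta$ are integers, and the $\beta$ are distinct nonzero numbers with $|\beta|\le q^{\kappa+1-\ell(\lambda)/C}$.

By \eqref{eq:LXi}, the coefficient of $u^n$ in $\det(1-uq^{1/2}\Theta_\Xi)$ is the sum of $\Xi(f)$ over $f(0)=1$ and $\deg f\le n$. By \eqref{eq:coefficient} and orthogonality, $T_e$ is thus a sum of $O(1)$ terms $\pm q^{em/2}\#Z(\F_{q^e})$, with $m\in\Z$ and $Z$ independent of $e$. Each $Z$ consists of the tuples $(f_1,\dots,f_r)$, with bounds on the degrees, whose product is even modulo $S^{2\kappa}$ or $S^{2\kappa-2}$. It is defined by at most $\kappa$ equations of degree at most $r$ in at most $r\kappa$ variables. The sequences $(\beta^e)_e$ are linearly independent, so (F3) gives $\sum_\beta|n_\beta|\ll C^\kappa$.
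\end{proof}

\section{Symplectic variances of the divisor function}\label{sec:variances}

In this section we prove the three theorems of the introduction. When $r=2k$ and $F$ is a function of $z$, write
\[\{F\}_n:=[x^ny^n]\,F(x,\dots,x,y,\dots,y),\]
where $x$ and $y$ each occur $k$ times. The following statement is proved in Section \ref{sec:rmt}.

\begin{prop}\label{prop:rmt}
Let $r=2k$, $N\ge1$ and $n\ge0$.
\begin{enumerate}
\item We have $I_k(n;N)=\gamma_k(n/2N)(2N)^D+O(N^{D-1})$, where $\gamma_k$ is bounded, and is continuous and positive on $(0,k)$. For $0\le N'\le N$ we have $I_k(n;N')=I_k(n;N)+O((N-N')N^{D-1})$.
\item Let $G$ be symmetric and holomorphic, and let $F$ be a polynomial of degree at most one in each variable. If both are $1+O(q^{-1/2})$ for $|z_i|\le2$, then
\[\{F\,\RR_N[G]\}_n=\frac{(FG)(\mathbf 1)+(FG)(-\mathbf 1)}2\,I_k(n;N)+O\big(q^{-1/2}N^{D-1}\big).\]
\end{enumerate}
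\end{prop}

\subsection{The moments}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Consider first the whole of $\mathcal P_{2N+1}$, with $G=\mathcal A$, or the primitive super-even characters, with $G=\mathcal B$. Let $c_\lambda$ be the mean of $(-1)^{|\lambda|}\spc_\lambda$ over the family, with $c_\lambda=0$ if $\ell(\lambda)>N$. Write $G=\sum_\lambda G_\lambda s_{\lambda'}$. Then
\[G_\lambda=[z_1^{m_1}\cdots z_r^{m_r}]\ \Delta\cdot\frac{G}{\prod_{i\le j}(1-z_iz_j)},\]
and $G_\lambda\ll q^{-|\lambda|/5}$ by Lemma \ref{lem:euler}. By \eqref{eq:howe}, the error in the theorem is $\sum_\lambda(c_\lambda-G_\lambda)\RR_N[s_{\lambda'}]$.

Let $|\lambda|\le N$. By \eqref{eq:coefficient}, $c_\lambda$ involves only products $f=f_1\cdots f_r$ of degree at most $N$. The mean of $\chi_P(f)$ is $1$ if $f$ is a square, and is $O(Nq^{-N})$ otherwise, by Weil's theorem. The mean of $\Xi(f)$ is $1$ if $f$ is even and $0$ otherwise, by orthogonality on $W_\kappa$ and $W_{\kappa-1}$. Comparing with the definitions of $\mathcal A$ and $\mathcal B$, we obtain $c_\lambda-G_\lambda\ll Nq^{-N/2}$ in both cases.

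Let $|\lambda|>N$. Then $\ell(\lambda)>N/r$, so $c_\lambda\ll C^Nq^{1-N/C}$ by \eqref{eq:complete} or Proposition \ref{prop:supereven}. In view of \eqref{eq:polybound}, the total error is $O(q^{-\delta N})$ once $q$ and $N$ are large.

It remains to pass to $\mathcal P(A;h)$. Under our hypothesis on $h$, the case $\lambda=0$ of \eqref{eq:short} shows that $\#\mathcal P(A;h)\asymp q^h/g$. Since $|\spc_\lambda|\le4^{rg}$, it follows from \eqref{eq:short} that the means of $\spc_\lambda$ over $\mathcal P(A;h)$ and over $\mathcal P_{2g+1}$ differ by $O(C^gq^{1-h/3})$. We conclude by \eqref{eq:howe}.
\end{proof}

\subsection{The variance over quadratic residues}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
By quadratic reciprocity,
\[\mathcal S^S_{d_k,n}(P)-\frac12\sum_{f\in\mathcal M_n,\,P\nmid f}d_k(f)=\frac12\sum_{f\in\mathcal M_n}d_k(f)\Big(\frac fP\Big)=\pm\frac{q^{n/2}}2[z^n]\det(1-z\Theta_P)^k.\]
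This number is real, and its square is $\frac{q^n}4\{\prod_{i=1}^{2k}\det(1-z_i\Theta_P)\}_n$. By Theorem \ref{thm:moments} and Cauchy's formula, the variance is
\[\frac{q^n}4\Big(\{\RR_g[\mathcal A]\}_n+O\big(q^{-\delta g}+C^gq^{1-h/3}\big)\Big).\]
If the constant in Theorem \ref{thm:primes} is large enough, the error here is $O(q^{-1/2})$. We finish with Lemma \ref{lem:euler} and Proposition \ref{prop:rmt}(2), taking $F=1$.
\end{proof}

\subsection{The variance over sectors}

\begin{proof}[Proof of Theorem \ref{thm:sectors}]
Let $M(\Xi)=\sum d_k(f)\Xi(f)$, the sum being over $f\in\mathcal M_n$ with $f(0)\ne0$. By Parseval's identity, the variance is
\[q^{-2\kappa}\sum_{\Xi\text{ nontrivial}}|M(\Xi)|^2=q^{n-\kappa}\sum_{m=1}^\kappa\Big(1-\frac1q\Big)q^{m-\kappa}v_m,\]
where $v_m$ is the mean of $q^{-n}|M(\Xi)|^2$ over the primitive characters of $W_m(\F_q)$. By \eqref{eq:LXi} we have $v_m\le C^m$, so the terms with $m<\kappa/2$ contribute $O(C^\kappa q^{-\kappa/2})$ to the last sum.

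Let $m\ge\kappa/2$ and $F=\prod_i(1-z_iq^{-1/2})$, so that $F\mathcal B=\mathcal B_0$. By \eqref{eq:LXi}, Theorem \ref{thm:moments}, Lemma \ref{lem:euler} and Proposition \ref{prop:rmt},
\begin{align*}
v_m&=\{F\,\RR_{m-1}[\mathcal B]\}_n+O\big(q^{-\delta(m-1)}\big)\\
&=b_k(q)I_k(n;\kappa-1)+O\big((q^{-1/2}+\kappa-m)\kappa^{D-1}\big).
\end{align*}
The theorem follows, because $\sum_m(\kappa-m)q^{m-\kappa}\ll1/q$.
\end{proof}

\subsection{Comparison with the matrix integral}\label{sec:rmt}

\begin{proof}[Proof of Proposition \ref{prop:rmt}]
Let $I(n_1,n_2;N)$ be the coefficient of $x^{n_1}y^{n_2}$ in $\RR_N[1](x,\dots,x,y,\dots,y)$. By \eqref{eq:howe} we have $I(n,n;N)=I_k(n;N)$. Moreover $\RR_N[1]=\sum s_\nu$, where $\nu$ runs over the partitions with even parts at most $2N$ \cite{BG}. As in \cite{KR3,KL2}, this leads to a count of lattice points. Namely, $I(n_1,n_2;N)$ counts the Gelfand--Tsetlin patterns with $2k$ rows and entries in $[0,2N]$ such that the row of length $k$ has sum $n_1$, and the top row has even entries with sum $n_1+n_2$. It is zero if $n_1+n_2$ is odd.

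These patterns are lattice points in a slice of codimension two of a polytope of dimension $D+2$. The formula for $I_k$ follows, with $\gamma_k$ proportional to the volume of the slice after scaling $2N$ to $1$. Patterns of zeros and ones show that the image of the scaled polytope under $(n_1,n_2)$ contains the corners of $[0,k]^2$. So the slices over the open square meet the interior of the polytope. Their volume is therefore positive, and it is continuous there by the Brunn--Minkowski inequality.

Now let $n_1+n_2$ be even and $0\le N'\le N$, and put $e=|n_1-n|+|n_2-n|+N-N'$. We claim that
\begin{equation}\label{eq:lipschitz}
I(n_1,n_2;N')=I_k(n;N)+O(eN^{D-1}).
\end{equation}
Indeed, translation by a suitable lattice vector of size $O(e)$ matches the two sets of patterns, except for those in which some defining inequality has slack $O(e)$. Each inequality involves exactly one entry of some row of length at least two. Its linear part is thus independent of the two row sums, and there are $O(eN^{D-1})$ exceptions. This proves \eqref{eq:lipschitz} and completes (1).

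For (2), we first show that for $|\lambda|\le N$, coefficient by coefficient,
\begin{equation}\label{eq:sandwich}
s_{\lambda'}\RR_{N-|\lambda|}[1]\ \le\ \RR_N[s_{\lambda'}]\ \le\ s_{\lambda'}\RR_N[1].
\end{equation}
Let $E=\C^r$, and let $\mathcal U$ be the tautological subbundle on the Lagrangian Grassmannian of $E\oplus E^*$, so that $\det\mathcal U=\mathcal O(-1)$. The projection to $E$ and its adjugate are $\mathrm{GL}(E)$-equivariant maps
\[E\otimes(\det E)^{-1}\otimes\mathcal O(-1)\longrightarrow\mathcal U\longrightarrow E\otimes\mathcal O,\]
and both are generically bijective. Apply the Schur functor of $\lambda'$, twist by $\mathcal O(N)$, and take global sections. We get two injections. By the Borel--Weil theorem the middle term has character $\spc_{\hat\lambda}$. Multiplying the three characters by $(z_1\cdots z_r)^N$ gives \eqref{eq:sandwich}.

For a monomial $z^\alpha$ of $F$, the estimates \eqref{eq:lipschitz} and \eqref{eq:sandwich} give
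\[\{z^\alpha\RR_N[s_{\lambda'}]\}_n=\frac{1+(-1)^{|\alpha|+|\lambda|}}2\,s_{\lambda'}(\mathbf 1)I_k(n;N)+O\big((1+|\lambda|)^CN^{D-1}\big).\]
This also holds for $|\lambda|>N$, by \eqref{eq:polybound}. When $\alpha=0$ and $\lambda=0$ there is no error. For every other pair $(\alpha,\lambda)$, the product of the coefficient of $z^\alpha$ in $F$ and the coefficient of $s_{\lambda'}$ in $G$ is $O(q^{-1/2}2^{-|\lambda|})$. Summing over $\alpha$ and $\lambda$ proves (2).
\end{proof}

\end{document}
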